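\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\AC}{\mathcal{A}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Vol}{\operatorname{Vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Assumption}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum ergodicity for ray-splitting billiards]
{Quantum ergodicity for ray-splitting billiards via Gaussian beams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quantum ergodicity theorem of Jakobson, Safarov
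and Strohmaier for metrics that jump across a hypersurface. The hypotheses are
unchanged; in particular, split rays may recombine and interfere. We follow a
single coherent state along the branching billiard, to leading order only, and
then integrate over its centre. The argument needs neither Fourier integral
operators nor a Tauberian theorem.
\end{abstract}

\maketitle

\section{Introduction}

At high energy the eigenfunctions of a Laplacian are expected to inherit the
statistical behaviour of the underlying rays. The basic result of this kind is
due to Shnirelman, Zelditch and Colin de Verdi\`ere \cite{Sh,Ze,CV1}. Let $M$ be
a closed manifold with ergodic geodesic flow, and let $(\phi_j)$ be an
orthonormal basis of eigenfunctions, ordered by eigenvalue. Then
\begin{equation}\label{qe}
\lim_{N\to\infty}\frac1N\sum_{j=1}^N\Bigl|\langle A\phi_j,\phi_j\rangle
-\int_{S^*M}\sigma_A\,\dr\omega\Bigr|=0
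\end{equation}
for every pseudodifferential operator $A$ of order zero, where $\sigma_A$ is the
principal symbol and $\dr\omega$ is the Liouville probability measure. Billiards
were treated in \cite{GL,ZZ}; see \cite{No} for a recent survey.

If the metric jumps across a hypersurface, rays split there and no classical
flow exists. Jakobson, Safarov and Strohmaier \cite{JSS} proved that \eqref{qe}
still holds when a certain family of transfer operators, the \emph{diagonal
dynamics}, is ergodic. Its weights record the interference between trajectories
that separate and later meet again. When such recombination is negligible the
diagonal dynamics is a Markov process, which is the point of view of Colin de
Verdi\`ere in \cite{CV2}. The proof in \cite{JSS} uses a parametrix for the
transmission problem, a symbolic calculus of Fourier integral operators with
values in the Keller--Maslov bundle, and a local Weyl law for these operators.

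The purpose of this paper is to prove the same theorem (Theorem \ref{t:main})
without these three tools. We use the Schr\"odinger group
$U(t)=e^{-ith\Delta/2}$, with $h\to0$, and make two observations.

First, an average over eigenfunctions is asymptotically an average over coherent
states $\psi_z$ (Lemma \ref{l:trace}). By dominated convergence it is then
enough to know $U(t)\psi_z$ up to $o(1)$ in $L^2$, for almost every \emph{fixed}
$z$. No estimate has to be uniform in $z$, so corners and grazing rays require
no cut-offs.

Second, to this accuracy $U(t)\psi_z$ is a finite sum of explicit Gaussians, one
for each trajectory (Theorem \ref{t:prop}). For almost every $z$, trajectories
with a common end point carry the same Gaussian up to a constant factor. Adding
these constants gives exactly the weights of the diagonal dynamics.

The ingredients have a long history. Gaussian beams are classical \cite{Ha,Ra}.
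Their reflection and transmission at a jump of the metric, below the critical
angle, are described in \cite{KK}. Superpositions of beams were used to compute
Wigner measures in \cite{AAB}, and coherent states were used to prove quantum
ergodicity for a discontinuous map in \cite{DNW}. Lemma \ref{l:trace} is in the
spirit of Berezin \cite{Be}, and Lemma \ref{l:index} is the rotation argument of
symplectic Sturm theory \cite{Ar}. Two ideas come from \cite{JSS}: the reduction
to the correlations $A^*U(-t)AU(t)$, and the use of the fact that smooth maps
have equal derivatives almost everywhere on the set where they agree. What we
add is the combination of these ingredients into a direct proof. The only
analytic results quoted are Weyl's formula and the elementary properties of
pseudodifferential operators.

\section{Setting: metrics with a jump along a hypersurface}\label{s:setting}

We work in the setting of \cite[Section 2]{JSS}. Thus $X$ is a compact
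$n$-manifold with piecewise smooth Lipschitz boundary, possibly empty, and
$Y\subset X$ is a piecewise smooth closed hypersurface with
$\partial Y\subset\partial X$. Cutting $X$ along $Y$ gives a compact manifold
$M$ with piecewise smooth Lipschitz boundary and interior $M^\circ$. It carries
a metric $g$, smooth up to the boundary, with volume element $\gb\,\dr x$. The
limits of $g$ from the two sides of $Y$ need not agree.

Let $\Delta\ge0$ be the operator in $L^2(M,\gb\,\dr x)$ defined by the form
$\int|\dr u|^2\,\gb\,\dr x$ on $H^1(X)$ (Neumann case) or on $H^1_0(X)$
(Dirichlet case). Near a regular point of $Y$ we use coordinates $(x',r)$ on
each of the two sides $\pm$. Here $x'$ are common coordinates on $Y$, and
$r\geq0$ is the distance to $Y$ in the metric of that side. By Green's formula,
a function which is supported in such a chart and smooth up to $Y$ on each side
lies in the domain of $\Delta$ if
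\begin{equation}\label{trans}
u_+=u_-,\qquad \gb_+\partial_ru_++\gb_-\partial_ru_-=0\qquad\text{at }r=0 .
\end{equation}
Near a regular point of $\partial X$ there is one side, and the condition is
$\partial_ru=0$ or $u=0$ respectively.

Fix an orthonormal basis of eigenfunctions, $\Delta\phi_j=\lambda_j\phi_j$ with
$\lambda_1\le\lambda_2\le\dots$, and let $B^*M=\{|\xi|<1\}\subset T^*M^\circ$.
Weyl's formula reads
\begin{equation}\label{weyl}
N_h:=\#\{j:h^2\lambda_j<1\}=(2\pi h)^{-n}\bigl(\Vol B^*M+o(1)\bigr),
\qquad h\to0 .
\end{equation}
It is classical for the Dirichlet and Neumann problems on a Lipschitz domain
\cite{BS,Me}. It holds for $\Delta$ by the min--max principle, since our form
domain lies between $H^1_0(M^\circ)$ and $H^1(M)$.

The observables form the $*$-algebra $\AC$ of operators $cI+A_0$, where $A_0$ is
a classical pseudodifferential operator of order zero whose kernel has compact
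support in $M^\circ\times M^\circ$. In \cite{JSS} operators act on
half-densities. Conjugation by $\gb^{1/2}$ passes from one convention to the
other and preserves $\AC$ and the principal symbols.

\section{Branching billiards and the diagonal dynamics}

\subsection{Collisions}
Rays in $M^\circ$ are the trajectories $(x^t,\xi^t)$ of the Hamiltonian
$E(x,\xi)=\frac12|\xi|^2$. Suppose that a ray reaches a regular point of $Y$
from the side $+$ with covector $(\xi',-\tau_+)$, where $\tau_+>0$. Define
$\tau_-$ by
\[
\tau_-^2=2E-|\xi'|_-^2,\qquad \tau_->0\ \text{ or }\ \tau_-\in i\,(0,\infty).
\]
The reflected ray leaves into the side $+$ with covector $(\xi',\tau_+)$. If
$\tau_->0$, a refracted ray leaves into the side $-$ with covector
$(\xi',\tau_-)$. Otherwise the reflection is \emph{total}. With
$k_\pm=\gb_\pm\tau_\pm$, the reflected and refracted rays are assigned the
coefficients
\begin{equation}\label{coef}
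R=\frac{k_+-k_-}{k_++k_-}\qquad\text{and}\qquad
R'=\frac{2\sqrt{k_+k_-}}{k_++k_-}.
\end{equation}
At $\partial X$ there is only a reflected ray, with $R=1$ in the Neumann case
and $R=-1$ in the Dirichlet case. These are the coefficients of \cite{JSS}.

\subsection{Trajectories}\label{s:traj}
A point $z=(y,\eta)\in T^*M^\circ\setminus0$ is \emph{bad} if some trajectory
issued from it hits a singular point of $Y\cup\partial X$, has a collision with
$\tau_+=0$ or $\tau_-=0$, or has infinitely many collisions in a finite time.

\begin{Assumption}\label{a:bad}
The conic set of bad points has measure zero.
\end{Assumption}

If $z$ is not bad then, by K\"onig's lemma, it gives rise to finitely many
trajectories on each interval $[0,t]$. Let $\OC_t$ be the set of such $z$ for
which none of them has a collision at the time $t>0$. Rescaling $\eta$ rescales
the collision times, which form a countable set, so $\OC_t$ has full measure.

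We label a trajectory by the finite word $\kappa$ listing its reflections and
refractions. Since the collisions are transversal, each end point map
$\Phi^t_\kappa:z\mapsto(x^t,\xi^t)$ is smooth on an open set. The action of a
trajectory equals $tE$, and the first variation formula gives
\begin{equation}\label{action}
\xi^t\cdot\dr x^t-\eta\cdot\dr y=t\,\dr E .
\end{equation}
Indeed, the terms $\xi'\cdot\dr x'-E\,\dr t^*$ produced at a collision time $t^*$
by the incoming and outgoing segments cancel. Hence $\Phi^t_\kappa$ is
symplectic.

\subsection{The diagonal transfer operators}
Let $c_\kappa$ be the product of the coefficients along a trajectory on $[0,t]$,
and let
\begin{equation}\label{Theta}
\Theta_\kappa=-\sum_{0<s\le t}\dim\ker x^s_\eta
\end{equation}
be minus the number of its conjugate points. We shall see in Section
\ref{s:beams} that the sum is finite, and that $\ker x^s_\eta$ is the same on
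both sides of a collision. For a function $f$ on $S^*M$, extended homogeneously
with degree zero, put
\begin{equation}\label{Xi}
(\Xi^{\mathrm d}_tf)(z)=\sum_{\rho}\ \Bigl|\sum_{\kappa:\,\Phi^t_\kappa(z)=\rho}
i^{\Theta_\kappa}c_\kappa\Bigr|^2f(\rho),\qquad z\in\OC_t ,
\end{equation}
where $\rho$ runs over the distinct end points. By homogeneity,
\begin{equation}\label{scale}
(\Xi^{\mathrm d}_tf)(y,s\eta)=(\Xi^{\mathrm d}_{st}f)(y,\eta),\qquad s>0 .
\end{equation}

\begin{definition}
The diagonal dynamics is ergodic if, for all $f\in L^\infty(S^*M)$,
\[
F_Tf:=\frac2{T^2}\int_0^T(T-t)\,\Xi^{\mathrm d}_tf\,\dr t\ \longrightarrow\
\int_{S^*M}f\,\dr\omega\qquad(T\to\infty)
\]
almost everywhere on $S^*M$.
\end{definition}

\begin{rem}
On $S^*M$ these are the operators and the ergodicity condition of
\cite[Section 7]{JSS}. There $\Theta_\kappa$ is described both through phase
functions and as minus the number of conjugate points
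{\rm(}\cite[Section 5.3]{JSS}, after \cite[Lemma 1.5.6, Theorem D.6.8]{SV}{\rm)}.
We state the hypothesis with the second description; the first plays no part
below. The Hamiltonian used in \cite{JSS} is $|\xi|$. It gives the same
conjugate points because, by \eqref{action}, $\ker x^s_\eta$ is tangent to the
cosphere.
\end{rem}

\section{Gaussian beams}\label{s:beams}

In this section and the next, $z=(y,\eta)$ is a fixed point which is not bad,
and coordinates near $y$ are fixed. All constants may depend on $z$ and on the
time interval. At a collision we continue each segment slightly into $r<0$,
using a smooth extension of the metric on its own side.

\subsection{The phase}
Write $\delta=\partial_y+i\partial_\eta$. Along a trajectory consider the
$n\times n$ matrices
\[
Q=\delta x^t,\qquad P=\delta\xi^t,\qquad\text{so that}\quad Q(0)=I,\quad P(0)=iI .
\]
Since $\Phi^t_\kappa$ is symplectic, $Q^TP=P^TQ$ and $Q^*P-P^*Q=2iI$. Therefore
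$Q$ is invertible, $H:=PQ^{-1}$ is symmetric, and
\begin{equation}\label{ImH}
\im H=(QQ^*)^{-1}>0 .
\end{equation}
On each segment the linearised Hamilton equations read
\begin{equation}\label{lin}
\dot Q=(E_{\xi x}+E_{\xi\xi}H)Q,\qquad \dot P=-(E_{xx}+E_{x\xi}H)Q .
\end{equation}
A \emph{phase} for the segment is a smooth function of the form
\begin{equation}\label{phase}
\varphi(t,x)=tE(z)+\xi^t\cdot(x-x^t)+\tfrac12H(x-x^t)\cdot(x-x^t)+O(|x-x^t|^3).
\end{equation}
This notion does not depend on the coordinates $x$. Indeed, it prescribes the
value of $\varphi$ at $x^t$ and the tangent space of the graph of $\varphi_x$ at
$(x^t,\xi^t)$. Every phase satisfies
\begin{equation}\label{eik}
e:=\varphi_t+E(x,\varphi_x)=O(|x-x^t|^3).
\end{equation}
To see this, note that at $x=x^t$ we have $e=2E-\xi\cdot\dot x=0$ and
$e_x=\dot\xi+E_x+H(E_\xi-\dot x)=0$, while
$e_{xx}=\dot H+E_{xx}+E_{x\xi}H+HE_{\xi x}+HE_{\xi\xi}H$ vanishes by \eqref{lin}.

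\subsection{Matching at a collision}
Put $W=\overline Q^{\,-1}Q$. This matrix does not change when $Q$ is multiplied
on the left by a real invertible matrix; in particular, it does not depend on
the coordinates $x$. It is unitary because $QQ^*$ is real by \eqref{ImH}.

\begin{lem}\label{l:match}
At a collision the following are the same for the incoming segment and for each
outgoing one:
\begin{enumerate}
\item the matrix $W$ and the number $|\det Q|/\tau$, where $\tau=|\dot r|$ is
the normal speed of the segment;
\item the Taylor polynomial of degree two, at the collision point, of the
function $\theta(t,x')=\varphi(t,x',0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t^*$ and $(x',0)$ be the time and place of the collision. Regard
$q=(t^*,x')$ and $\zeta=(-E,\xi')$ as functions of the starting point. They are
common to all the segments. Applying $\delta$ to $x^{t^*}=(x',0)$ gives
\begin{equation}\label{K}
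Q=K\,\delta q,\qquad\text{where}\quad K(s,v)=(v,0)-s\,\dot x .
\end{equation}
The matrix $K$ is real and $|\det K|=\tau$. This proves (1), and shows that
$\delta q$ is invertible.

Now keep $\varphi$ fixed and, for $z'$ near $z$, put
\[
D(t,z')=(\varphi_t,\varphi_x)\bigl(t,x^t(z')\bigr)-\bigl(-E(z'),\xi^t(z')\bigr).
\]
At $z'=z$ we have $D=0$ and $\delta D=0$ for all $t$. For the second component
this says that $HQ=P$, and for the first it then follows from \eqref{eik}.
Substitute $t=t^*(z')$ and discard the $r$-component. We obtain
$\theta'(q)=\zeta$ and $\theta''(q)\,\delta q=\delta\zeta$ at $z$. Together with
$\theta(q)=t^*E$, these equations determine the Taylor polynomial from the common
data.
\end{proof}

\subsection{Conjugate points}
By Lemma \ref{l:match}, $W(t)$ is continuous along the whole trajectory. Let
$\vartheta(t)$ be the continuous branch of $\arg\det W(t)$ with $\vartheta(0)=0$.

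\begin{lem}\label{l:index}
We have $\vartheta=-2\pi\Theta_\kappa+\gamma(W)$, where $\gamma(W)$ is the sum
of the arguments of the eigenvalues of $W$, each taken in $[0,2\pi)$.
\end{lem}

\begin{proof}
By \eqref{lin} and \eqref{ImH},
\[
-iW^{-1}\dot W=-i\,Q^{-1}E_{\xi\xi}(H-\overline H)Q
=2\,Q^{-1}E_{\xi\xi}(Q^{-1})^*>0 .
\]
Hence the eigenvalues of $W$ can be written as $e^{i\alpha_l(t)}$ with
continuous, strictly increasing functions $\alpha_l$ and $\alpha_l(0)=0$.
(Locally in $t$, multiply $W$ by a unimodular constant so that $I+W$ is
invertible. The Hermitian matrix $i(I-W)(I+W)^{-1}$ then has positive definite
derivative, and the min--max principle applies.) Since
$\ker(W-I)=\ker(Q-\overline Q)=\ker x^t_\eta$, the conjugate points correspond,
with multiplicity, to the passages of the $\alpha_l$ through
$2\pi,4\pi,\dots$ Thus $-\Theta_\kappa=\sum_l\lfloor\alpha_l/2\pi\rfloor$, while
$\vartheta=\sum_l\alpha_l$.
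\end{proof}

\subsection{The beams}
The \emph{beam} of a trajectory is given on each segment by
\begin{equation}\label{beam}
u(t,x)=(\pi h)^{-n/4}\,a(t)\,\chi\,e^{i\varphi/h},\qquad
a(t)=\frac{e^{-i\vartheta(t)/4}}{\bigl(\gb(x^t)\,|\det Q|\bigr)^{1/2}} .
\end{equation}
Here $\chi$ is a cut-off equal to $1$ near $x=x^t$, on whose support
$\im\varphi\ge c|x-x^t|^2$ with $c>0$. The amplitude $a$ does not depend on the
coordinates $x$. A different choice of $\chi$, or of the cubic term in
\eqref{phase}, changes $u(t)$ by $O(h^{1/2})$ in $L^2$.

\begin{lem}\label{l:beam}
Let $L=-ih\partial_t+\frac12h^2\Delta$. On each segment $\|Lu(t)\|=O(h^{3/2})$,
locally uniformly in $t$. If $x^t\in M^\circ$ and $A\in\AC$ then, as $h\to0$,
\[
\|u(t)\|\to1\qquad\text{and}\qquad\|Au(t)-\sigma_A(x^t,\xi^t)\,u(t)\|\to0 .
\]
\end{lem}

\begin{proof}
For a smooth amplitude $b$,
\begin{equation}\label{wkb}
L(be^{i\varphi/h})=\Bigl(eb-ih\bigl(b_t+g(\dr\varphi,\dr b)
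-\tfrac12b\,\Delta\varphi\bigr)+\tfrac12h^2\Delta b\Bigr)e^{i\varphi/h}.
\end{equation}
At $x=x^t$ we have, by \eqref{lin},
\[
-\Delta\varphi=\frac{\dr}{\dr t}\log\gb(x^t)+\Tr(E_{\xi x}+E_{\xi\xi}H)
=\frac{\dr}{\dr t}\log(\gb\det Q).
\]
Locally $a$ is a constant multiple of $(\gb\det Q)^{-1/2}$, so for $b=a\chi$ the
coefficient of $h$ in \eqref{wkb} vanishes at $x^t$. With $d=|x-x^t|$ we get
$|Lu|\le Ch^{-n/4}(d^3+hd+h^2)e^{-cd^2/h}$, which proves the first claim.

The norm of $u(t)$ tends to $1$ by \eqref{ImH}. To compute
$\langle Au,u\rangle$ we may work in one chart and drop the cut-off and the cubic
term. Factor out $e^{i\xi^t\cdot(x-x^t)/h}$ and put $x=x^t+h^{1/2}w$. Then $u$
becomes a fixed Gaussian, and the full symbol $p$ of $A$ becomes
$p(x^t+h^{1/2}w,\,h^{-1}\xi^t+h^{-1/2}\nu)$, where $\nu$ is dual to $w$. This is
bounded and tends pointwise to $\sigma:=\sigma_A(x^t,\xi^t)$, so
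$\langle Au,u\rangle\to\sigma$ by dominated convergence. The last claim follows
on replacing $A$ with $(A-\sigma)^*(A-\sigma)$.
\end{proof}

\section{The unitary group $e^{-ith\Delta/2}$}

Let $U(t)=e^{-ith\Delta/2}$. If $v$ is a $C^1$ function of $t$ with values in
the domain of $\Delta$, then $\frac{\dr}{\dr t}U(-t)v=\frac ihU(-t)Lv$, and so
\begin{equation}\label{duhamel}
\|U(t_2-t_1)v(t_1)-v(t_2)\|\le h^{-1}\int_{t_1}^{t_2}\|Lv(t)\|\,\dr t .
\end{equation}
The following lemma is proved in Appendix \ref{s:app}.

\begin{lem}\label{l:split}
Let $u_{\rm in}$, $u_{\rm re}$, $u_{\rm tr}$ be the beams of the incoming,
reflected and refracted segments at a collision at time $t^*$. For each
sufficiently small $\eps>0$,
\[
U(2\eps)\,u_{\rm in}(t^*-\eps)=R\,u_{\rm re}(t^*+\eps)+R'\,u_{\rm tr}(t^*+\eps)
+O_{L^2}(h^{1/4}),
\]
where the term with $u_{\rm tr}$ is omitted if there is no refracted ray.
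\end{lem}

Split $M$, up to a null set, into finitely many disjoint open coordinate patches
$M_\nu\subset M^\circ$. For $z=(y,\eta)\in T^*M_\nu$ define the coherent state
\[
\psi_z(x)=(\pi h)^{-n/4}\,\mathbf 1_{M_\nu}(x)\,\gb(x)^{-1/2}\,
e^{i\eta\cdot(x-y)/h-|x-y|^2/2h}.
\]
Then $\|\psi_z\|\le1$. Moreover $\psi_z=u(0)+O_{L^2}(h^{1/2})$, where $u$ is the
beam issued from $z$, constructed with the coordinates of $M_\nu$ near $y$.

\begin{theorem}\label{t:prop}
Let $z\in\OC_t\cap T^*M_\nu$, and let $u_\kappa$ be the beams of the
trajectories issued from $z$. Then
$U(t)\psi_z=\sum_\kappa c_\kappa u_\kappa(t)+O_{L^2}(h^{1/4})$.
\end{theorem}

\begin{proof}
Cut the finite tree of trajectories into short pieces around the collisions and
finitely many pieces lying in interior charts. Across an interior piece the
group carries the beam to the beam with an error $O(h^{1/2})$, by
\eqref{duhamel} and Lemma \ref{l:beam}. Across a collision it acts as in Lemma
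\ref{l:split}. Since $U$ is unitary, the errors add up to $O(h^{1/4})$.
\end{proof}

\begin{cor}\label{c:point}
Let $t>0$ and $A\in\AC$. For almost every $z$,
\[
\lim_{h\to0}\,\langle AU(t)\psi_z,U(t)\psi_z\rangle=(\Xi^{\mathrm d}_t\sigma_A)(z).
\]
In particular, $|\Xi^{\mathrm d}_t\sigma_A|\le\|A\|$ almost everywhere.
\end{cor}

\begin{proof}
By the implicit function theorem, the set where
$\Phi^t_\kappa=\Phi^t_{\kappa'}$ but $\dr\Phi^t_\kappa\ne\dr\Phi^t_{\kappa'}$ is
locally contained in a hypersurface. There are countably many pairs of words.
Hence, for almost every $z$, all trajectories with a common end point $\rho$
have the same matrices $Q$, $P$ and $W$ at time $t$. By \eqref{phase} and
\eqref{beam} their beams differ only through the factor $e^{-i\vartheta/4}$,
which equals $i^{\Theta_\kappa}e^{-i\gamma(W)/4}$ by Lemma \ref{l:index}. Theorem
\ref{t:prop} therefore becomes
\[
U(t)\psi_z=\sum_\rho\Bigl(\sum_{\kappa:\,\Phi^t_\kappa(z)=\rho}
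i^{\Theta_\kappa}c_\kappa\Bigr)u_\rho+o(1),
\]
where $u_\rho$ is a beam centred at $\rho$ times a unimodular constant.

Two distinct end points $\rho,\rho'$ have the same energy, so there is $B\in\AC$
with $\sigma_B(\rho)=1$ and $\sigma_B(\rho')=0$. By Lemma \ref{l:beam},
\[
\langle u_\rho,u_{\rho'}\rangle=\langle Bu_\rho,u_{\rho'}\rangle+o(1)
=\langle u_\rho,B^*u_{\rho'}\rangle+o(1)=o(1).
\]
Thus the $u_\rho$ are asymptotically orthonormal, and
$Au_\rho=\sigma_A(\rho)u_\rho+o(1)$. It remains to compare with \eqref{Xi}.
\end{proof}

\section{Averages over eigenfunctions}

\begin{lem}\label{l:trace}
For any family of operators $V=V_h$ with bounded norms,
\[
\frac1{N_h}\sum_{j\le N_h}\langle V\phi_j,\phi_j\rangle
=\frac1{\Vol B^*M}\int_{B^*M}\langle V\psi_z,\psi_z\rangle\,\dr z+o(1).
\]
\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the span of
$\phi_1,\dots,\phi_{N_h}$. The beam $u(0)$ satisfies
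$\|(h^2\Delta-|\eta|^2)u(0)\|=O(h^{1/2})$. Hence, by the spectral theorem,
\begin{equation}\label{low}
\|\Pi\psi_z-\psi_z\|\to0\quad\text{and}\quad\|\psi_z\|\to1
\qquad\text{for almost every }z\in B^*M .
\end{equation}
Plancherel's formula in $\eta$, followed by integration in $y$ over each patch,
gives $(2\pi h)^{-n}\int|\langle f,\psi_z\rangle|^2\,\dr z\le\|f\|^2$ for all
$f\in L^2$. So the operator
\[
S=(2\pi h)^{-n}\int_{B^*M}\langle\,\cdot\,,\Pi\psi_z\rangle\,\Pi\psi_z\,\dr z
\]
satisfies $0\le S\le\Pi$. By \eqref{low}, dominated convergence and
\eqref{weyl}, we have $\Tr S=N_h+o(N_h)$. The nonnegative operator $\Pi-S$ thus
has trace norm $o(N_h)$, and
\[
\Tr(V\Pi)=(2\pi h)^{-n}\int_{B^*M}\langle V\Pi\psi_z,\Pi\psi_z\rangle\,\dr z
+o(N_h).
\]
By \eqref{low} we may remove $\Pi$ from the integrand. Now divide by $N_h$.
\end{proof}

\section{From classical to quantum ergodicity}

We can now prove \cite[Theorem 8.1]{JSS}.

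\begin{theorem}\label{t:main}
In the setting of Section {\rm\ref{s:setting}}, let Assumption {\rm\ref{a:bad}}
hold and let the diagonal dynamics be ergodic. Then \eqref{qe} holds for every
$A\in\AC$.
\end{theorem}

\begin{proof}
Subtracting a constant from $A$, we may assume that
$\int\sigma_A\,\dr\omega=0$. Put $V_t=A^*U(-t)AU(t)$.

\subsubsection*{Step 1}
Expanding $A\phi_j$ in the basis, we find
\[
\re\langle V_t\phi_j,\phi_j\rangle=\sum_l|\langle A\phi_j,\phi_l\rangle|^2
\cos\bigl(th(\lambda_l-\lambda_j)/2\bigr).
\]
The Fej\'er kernel
$2T^{-2}\int_0^T(T-t)\cos(\mu t)\,\dr t=\bigl(\frac{\sin(\mu T/2)}{\mu T/2}\bigr)^2$
is nonnegative and equals $1$ at $\mu=0$. Keeping only the term $l=j$, we obtain
\begin{equation}\label{fejer}
|\langle A\phi_j,\phi_j\rangle|^2\le\frac2{T^2}\int_0^T(T-t)\,
\re\langle V_t\phi_j,\phi_j\rangle\,\dr t .
\end{equation}

\subsubsection*{Step 2}
Fix $t>0$. By Lemma \ref{l:beam} and Corollary \ref{c:point}, for almost every $z$,
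\[
\langle V_t\psi_z,\psi_z\rangle=\langle AU(t)\psi_z,U(t)A\psi_z\rangle
\ \longrightarrow\ \overline{\sigma_A(z)}\,(\Xi^{\mathrm d}_t\sigma_A)(z).
\]
The left side is bounded by $\|A\|^2$. Lemma \ref{l:trace}, dominated
convergence and \eqref{scale} now give
\begin{equation}\label{corr}
\lim_{h\to0}\frac1{N_h}\sum_{j\le N_h}\langle V_t\phi_j,\phi_j\rangle
=\int_0^1\!\int_{S^*M}\overline{\sigma_A}\;\Xi^{\mathrm d}_{st}\sigma_A\,
\dr\omega\;ns^{n-1}\dr s .
\end{equation}

\subsubsection*{Step 3}
Average \eqref{fejer} over $j\le N_h$ and let $h\to0$ with $T$ fixed. By
\eqref{corr} and dominated convergence in $t$,
\[
\limsup_{h\to0}\frac1{N_h}\sum_{j\le N_h}|\langle A\phi_j,\phi_j\rangle|^2
\le\re\int_0^1\!\int_{S^*M}\overline{\sigma_A}\;F_{sT}\sigma_A\,\dr\omega\;
ns^{n-1}\dr s .
\]
We have $|F_{sT}\sigma_A|\le\|A\|$ by Corollary \ref{c:point}, and
$F_{sT}\sigma_A\to0$ almost everywhere as $T\to\infty$ by ergodicity. Hence the
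left side is zero. Given $N$, take $h^{-2}=\lambda_N+1$. Then $N\le N_h$, and
$N_h/N\to1$ by \eqref{weyl}. Therefore
$N^{-1}\sum_{j\le N}|\langle A\phi_j,\phi_j\rangle|^2\to0$, and \eqref{qe} follows
from the Cauchy--Schwarz inequality.
\end{proof}

\appendix

\section{Proof of Lemma \ref{l:split}}\label{s:app}

We add the beams, enforce the boundary conditions by a layer of width $h$, and
apply \eqref{duhamel}. Let the collision take place on $Y$, with the ray coming
from the side $+$. We write $q=(t,x')$ for the coordinates on $\{r=0\}$,
measured from the collision point.

\subsection{A common boundary phase}
Let $\theta(q)$ be the restriction of the incoming phase to $r=0$. By Lemma
\ref{l:match}(2), an outgoing phase $\varphi$ satisfies
$\theta-\varphi|_{r=0}=O(|q|^3)$. Its ray is transversal to $r=0$, so it is a
curve $q=q(r)$ with $q(0)=0$. Add to $\varphi$ the function
$(\theta-\varphi|_{r=0})(q-q(r))$, which is $O(|x-x^t|^3)$. After this change all
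the phases are \emph{equal} to $\theta$ on $r=0$. Since the matrix $K$ in
\eqref{K} is invertible, $\im\theta\ge c|q|^2$ near $q=0$.

We use for all the beams one cut-off $\chi(x',r)$ with small support, equal to
$1$ near the origin and independent of $r$ for small $|r|$. We take $\eps$ so
small that the rays stay in the interior of $\{\chi=1\}$ for
$|t-t^*|\le\eps$.

\subsection{The approximate solution}
Let $a_0=a_{\rm in}(t^*)$. On $r\ge0$ put
\[
v_+=u_{\rm in}+R\,u_{\rm re},\qquad
v_-=\begin{cases}
R'\,u_{\rm tr}&\text{if }\tau_->0,\\
(1+R)\,(\pi h)^{-n/4}a_0\,\chi\,e^{i(\theta+\tau_-r)/h}&\text{otherwise.}
\end{cases}
\]
Lemma \ref{l:match}(1) gives $a_{\rm re}(t^*)=a_0$ and, if $\tau_->0$,
$a_{\rm tr}(t^*)=\sqrt{k_+/k_-}\,a_0$. Since $R'\sqrt{k_+/k_-}=1+R$, in both
cases the amplitude of $v_-$ at the collision point is $(1+R)a_0$. On $r=0$ we
have
\[
v_+-v_-=h^{-n/4}f_0\,e^{i\theta/h},\qquad
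h\bigl(\gb_+\partial_rv_++\gb_-\partial_rv_-\bigr)=h^{-n/4}\gb_-f_1\,e^{i\theta/h},
\]
with smooth functions $f_0(q)$, $f_1(q)$ independent of $h$. By the above,
$f_0(0)=0$. The normal derivatives of the three phases at the collision point
are $-\tau_+$, $\tau_+$ and $\tau_-$. Hence $f_1(0)$ is a multiple of
$-k_++Rk_++(1+R)k_-$, which vanishes by \eqref{coef}.

Choose $\beta\in C_0^\infty(\mathbb R)$ equal to $1$ near $0$, and on the side $-$
put
\[
w=h^{-n/4}\bigl(f_0-f_1\,r/h\bigr)\,\beta(r/h)\,e^{i\theta/h}.
\]
Then $v=(v_+,\,v_-+w)$ satisfies \eqref{trans} exactly, so it takes values in
the domain of $\Delta$.

\subsection{The error}
The beams contribute $O(h^{3/2})$ to $\|Lv(t)\|$ by Lemma \ref{l:beam}. The
remaining terms are $w$ and, in the case of total reflection, $v_-$. Denote
either of them by $\ell$. We claim that, for some $c>0$,
\[
|L\ell|\le Ch^{-n/4}\bigl(|q|+r+h\bigr)\,e^{-c(|q|^2+r)/h}.
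\]
For $w$ this holds because $f_0,f_1=O(|q|)$ and $L$ is a polynomial in
$h\partial_q$, $h\partial_r$ with bounded coefficients. For $v_-$ it follows from
\eqref{wkb}: the function $e$ of the phase $\theta+\tau_-r$ takes the value
$-E+\frac12(|\xi'|_-^2+\tau_-^2)=0$ at the collision point.

The factor $|q|+r+h$ can be replaced by $Ch^{1/2}$ if we decrease $c$.
Integration over $x'$ and $r$ then gives
\[
\|L\ell(t)\|\le Ch^{-n/4}\,h^{1/2}\,h^{(n-1)/4}\,h^{1/2}\,e^{-c(t-t^*)^2/h}
=Ch^{3/4}e^{-c(t-t^*)^2/h}.
\]
Consequently $h^{-1}\int_{t^*-\eps}^{t^*+\eps}\|Lv(t)\|\,\dr t=O(h^{1/4})$. At the
times $t^*\pm\eps$ the terms $\ell$ are exponentially small, and so are the
restrictions to $r\ge0$ of the beams centred in $r<0$. Thus \eqref{duhamel}
gives the lemma.

At $\partial X$ take $v=u_{\rm in}+R\,u_{\rm re}$ with $R=\mp1$. The boundary
value of $v$ in the Dirichlet case, or of $h\partial_rv$ in the Neumann case, has
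the form $h^{-n/4}f(q)\,e^{i\theta/h}$ with $f(0)=0$. Subtract from $v$ the layer
$h^{-n/4}f\beta(r/h)e^{i\theta/h}$, multiplied by $r/h$ in the Neumann case. The
boundary condition then holds exactly, and the same estimate applies.
\qed

\end{document}
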